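\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\text{\normalfont\scshape alg}}
\newcommand{\OPT}{\text{\normalfont\scshape opt}}
\newcommand{\MST}{\text{\normalfont\scshape mst}}
\newcommand{\hDFSB}{\textnormal{hDFS}^{*}_{b}}
\newcommand{\Explore}{\text{\normalfont\scshape Explore}}
\newcommand{\Sweep}{\text{\normalfont\scshape Sweep}}
\newcommand{\Process}{\text{\normalfont\scshape Process}}

\title{A Short Inductive Proof of the Sublogarithmic Bound\\for Online Graph Exploration}
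\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online graph exploration, an agent discovers a weighted graph as it walks, and it has to reach all $n$ vertices and come back.
Klimm and, independently, Balig\'acs showed that a version of hierarchical depth-first search, with weight thresholds in ratio $b$, is $O(\log n/\log\log n)$-competitive for suitable $b$.
Both proofs charge the moves of all levels to the edges of one minimum spanning tree and finish with Jensen's inequality.
We replace this accounting by a linear inequality that passes from each level to the next.
A search with threshold $t$ that has found $q$ new vertices has spent at most $2(b-2+j)\MST+2qt/b^j$, for every integer $j\ge0$.
One choice of $j$ gives Klimm's main theorem in a slightly sharper form, including its bound at every moment of the run and the competitive ratio $(2+o(1))\ln n/\ln\ln n$ for known $n$.
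Another choice gives the bound for a known range of weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

Online graph exploration, posed by Kalyanasundaram and Pruhs~\cite{KP94}, is the travelling salesman problem for an agent without a map.
The agent sees the edges at a vertex only when it gets there, and it pays the weight of every edge it traverses.
Its closed walk through all vertices is measured against the length $\OPT$ of a shortest one.

Plain depth-first search performs badly because it may take a heavy edge to a vertex that light edges also reach.
The hierarchical depth-first search of Megow, Mehlhorn, and Schweitzer~\cite{MMS12} therefore exhausts the light edges first, and it walks through the known region again for each heavier weight class.
With classes of ratio $2$ it is $\Theta(\log n)$-competitive, as is nearest neighbour~\cite{RSL77}.

Klimm~\cite{Kli26} and Balig\'acs~\cite{Bal26a} noticed that the classes can have a much larger ratio $b$ if the repeated walks follow minimum spanning trees for the unrounded weights.
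The competitive ratio is then $O(b+\log_b n)$, which is $O(\log n/\log\log n)$ for suitable $b$.
The most precise statement is \cite[Theorem~7]{Kli26}.
It bounds every prefix of the walk of the algorithm $\hDFSB$ and gives the leading constant $2$.

\subsection{Results and techniques}\label{sec:results}

We give a simpler proof of that theorem, for the same algorithm and with a slightly smaller bound (Theorem~\ref{thm:main}).
Table~\ref{tab:bounds} compares the guarantees.
Here $\MST$ is the weight of a minimum spanning tree.

\begin{table}[tb]
\caption{Bounds on the cost divided by $\MST$, where $n'\ge2$ vertices have been visited so far. The first row concerns a close variant of $\hDFSB$.}\label{tab:bounds}
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Analysis & Bound & Stated for\\
\midrule
Balig\'acs \cite[Section~3]{Bal26a} & $2b+4+2\log_b n$ & the complete run\\
Klimm \cite[Theorem~7]{Kli26} & $2b+2+2\log_b\min\{n',n-1\}$ & every moment\\
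Theorem~\ref{thm:main} & $2b+2\lceil\log_b(n'-1)\rceil$ & every moment\\
\bottomrule
\end{tabular}
\end{table}

The two earlier proofs follow the same plan.
They fix a minimum spanning tree $T$ of the whole graph and compare the edges that discover new vertices with the edges of $T$, class by class.
They then charge the repeated walks to $T$ and count, for each edge of $T$, the levels at which it is charged.
This leaves a sum of terms $w(e)\log(1/w(e))$, up to scaling, which they estimate by Jensen's inequality.
For prefixes, \cite{Kli26} also restricts this sum to a forest on the visited vertices.

Our proof looks at one level only.
A search with threshold $t$ consists of searches with threshold $t/b$ in disjoint parts, at most one tree tour of each part, and the crossings between parts.
A bound of the form $\alpha\,\MST$ is too weak for an induction, since the tours raise $\alpha$ by $2$ per level and the number of levels is not small.
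We therefore allow a second term, a price for each of the $q$ vertices discovered, and prove
\[
\text{cost}\;\le\;2(b-2+j)\,\MST+\frac{2t}{b^{j}}\,q\qquad\text{for all integers }j\ge0.
\]
The case $j$ at threshold $t$ follows from the case $j-1$ at threshold $t/b$, and the case $j=0$ reproduces itself (Lemma~\ref{lem:cost}).
The theorem is the case $j=1+\lceil\log_bq\rceil$.
There are no charges to individual edges, no sum over levels, and no convexity argument.
Prefixes need no separate treatment, because $q$ counts only the vertices found so far.
A different value of $j$ gives the bound for a known range of weights (Theorem~\ref{thm:range}).

\subsection{Related work}\label{sec:related}

The algorithm is that of~\cite{Kli26} and, up to details, of~\cite{Bal26a}.
Reading one level as a depth-first search on contracted components goes back to Megow et al.~\cite{MMS12} and is used in both papers.
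Lemma~\ref{lem:call} is a local form of this observation; compare \cite[Lemma~4]{Kli26}.
Lemmas~\ref{lem:opt} and~\ref{lem:kruskal} are standard and have counterparts in~\cite{Kli26,Bal26a}.
We prove all three lemmas here.
Treating very light edges as negligible is also a familiar device in logarithmic bounds.
Our contribution is the inductive inequality of Lemma~\ref{lem:cost}, which takes the place of the earlier cost analyses.

Both~\cite{Kli26} and~\cite{Bal26a} go on to remove the assumption that $n$ is known, and \cite[Theorem~10]{Kli26} shows that the leading constant $2$ is tight for the base used below.
We do not reprove these results.

The ratio $O(\log n/\log\log n)$ is no longer the best known.
Balig\'acs, Coester, and Zbysi\'nski~\cite{BCZ26} have since found a constant-competitive algorithm.
It extends the Blocking algorithm~\cite{KP94,MMS12} by paths of clusters at every scale, and its considerably longer analysis rests on a lightness theorem for separated edge families.
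The best known deterministic lower bound is~$4$~\cite{Bal26b}.

\section{Model and preliminaries}\label{sec:model}

Let $G=(V,E)$ be a finite connected simple graph with $n\ge2$ vertices, weights $w\colon E\to\mathbb R_{>0}$, and a start vertex $s$.
On visiting a vertex, the agent learns the identifiers of its neighbours and the weights of its edges.
We write $S$ for the set of visited vertices, which is initially $\{s\}$.
A \emph{boundary edge} has exactly one endpoint in $S$.
The agent must follow a closed walk from $s$ through all vertices.
The length of its walk is $\ALG$, the minimum possible length is $\OPT$, and an algorithm is \emph{$\rho$-competitive} if always $\ALG\le\rho\,\OPT$.
A \emph{moment} of a run is the end of a prefix of the walk.

If $X\subseteq V$ induces a connected subgraph $G[X]$, then $\MST(X)$ is the weight of a minimum spanning tree of $G[X]$, and $\MST=\MST(V)$.
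A \emph{tree tour} of $X$ walks around such a tree in depth-first order.
It is closed, passes through all of $X$, and has length $2\MST(X)$.

We use two textbook facts about finite connected graphs.
Depth-first search reaches every vertex and returns to its start, traversing each edge of a spanning tree once in each direction.
Kruskal's algorithm~\cite{Kru56}, which scans the edges by non-decreasing weight and accepts those that close no cycle, returns a minimum spanning tree.
The two lemmas of this section are proved in Appendix~\ref{app:structure}.

\begin{lemma}\label{lem:opt}
$\MST\le\frac{n-1}{n}\OPT$.
\end{lemma}

\begin{definition}
Fix a real base $b\ge2$.
A \emph{threshold} is a number $t=b^m$ with $m\in\mathbb Z$.
A \emph{$t$-cluster} is the vertex set of a component of the graph $(V,\{e\in E:w(e)\le t\})$.
The \emph{parts} of a $t$-cluster are the $(t/b)$-clusters into which it is partitioned.
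\end{definition}

\begin{lemma}\label{lem:kruskal}
If a $t$-cluster $X$ has $N$ parts, then
\[
\MST(X)\ge(N-1)\frac tb+\sum_{K\text{ part of }X}\MST(K).
\]
\end{lemma}

\section{The algorithm}\label{sec:algorithm}

The call $\Explore(t)$ is meant to visit the $t$-cluster of the agent's position.
It first explores the current part by calling $\Explore(t/b)$.
Then $\Sweep(t)$ tours this part and interrupts the tour for a recursive excursion along each boundary edge of weight in $(t/b,t]$.
The main loop sweeps from $s$ with growing thresholds.
Every decision depends only on edges at visited vertices, so the algorithm is online.

\begin{algorithm}[ht]
\small
\caption{$\hDFSB$}\label{alg:main}
$t\gets$ the smallest threshold such that some edge at $s$ has weight at most $t$\;
\While{a boundary edge exists}{
  $\Sweep(t)$\;
  $t\gets bt$\;
}
\end{algorithm}

\begin{algorithm}[ht]
\small
\caption{$\Explore(t)$, with the agent at $r$}\label{alg:explore}
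\If{some edge at $r$ has weight at most $t$}{
  $\Explore(t/b)$\;
  $\Sweep(t)$\;
}
\end{algorithm}

\begin{algorithm}[ht]
\small
\caption{$\Sweep(t)$, with the agent at $r$}\label{alg:sweep}
$K\gets$ the vertices reachable from $r$ in $G[S]$ by edges of weight at most $t/b$\;
\lIf{no boundary edge of weight in $(t/b,t]$ leaves $K$}{\Return}
\ForEach{vertex $v$ reached while walking a tree tour of $K$ from $r$, beginning with $r$}{
  \While{there is a boundary edge $\{v,x\}$ of weight in $(t/b,t]$}{
    cross to $x$\;
    $\Explore(t)$\;
    cross back to $v$\;
  }
}
\end{algorithm}

This is \cite[Algorithms~1--3]{Kli26} with $t=b^m$ and with $\Sweep(t)$ for $\Process(m,K,r)$.
The only change is that the two calls made there after crossing to $x$ are written as the single call $\Explore(t)$.
It expands to those two calls, since $x$ has an edge of weight at most $t$.
Our analysis allows any choice of trees and any order of edges, so it covers the tie-breaking rules of~\cite{Kli26}.

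\section{Analysis of the algorithm}\label{sec:analysis}

A call $\Explore(t)$ is \emph{fresh} if it starts at the only visited vertex of a $t$-cluster.
Nothing is assumed about the vertices outside that cluster.
We first describe what such a call does.

\begin{lemma}\label{lem:call}
A fresh call $\Explore(t)$ at a vertex $r$ of a $t$-cluster $X$ stays in $X$, visits all of $X$, and ends at $r$.
If $X\ne\{r\}$, its moves consist of
\begin{enumerate}
\item[(a)] one fresh call $\Explore(t/b)$ in each part of $X$,
\item[(b)] at most one tree tour of each part, begun after that part is fully visited,
\item[(c)] for each part not containing $r$, two traversals of the edge by which it is first entered, whose weight is at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$.
If $X=\{r\}$, the call does nothing.
This covers all thresholds below the smallest edge weight.

Otherwise, the given call and every call $\Explore(t)$ nested in it begin with $\Explore(t/b)$.
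If this inner call is fresh, then by induction it visits exactly the current part and returns, so $\Sweep(t)$ takes that part as $K$.
The first inner call is fresh by assumption.
So is each later one in turn: when the agent crosses to an unvisited vertex $x$, all parts entered earlier are fully visited, so $x$ lies in a new part.

Thus the sweep of a part $K$ goes through the edges of weight at most $t$ that leave $K$.
Whenever one leads to a new part, the agent crosses it, recurses, and crosses back.
This is depth-first search on the graph whose vertices are the parts of $X$, joined by the edges of weight at most $t$.
That graph is connected because $X$ is a $t$-cluster, and all claims follow.
\end{proof}

Let $t^*$ be the smallest threshold for which $V$ is a single cluster.
Unrolling the recursion in Algorithm~\ref{alg:explore} shows that the iterations of the main loop up to threshold $t$ are exactly the fresh call $\Explore(t)$ at $s$.
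By Lemma~\ref{lem:call}, they visit the $t$-cluster of $s$, so a boundary edge remains if and only if $t<t^*$.
Hence \emph{the run of $\hDFSB$ is the fresh call $\Explore(t^*)$ at $s$}.
In particular, it visits every vertex and ends at $s$.

\subsection{Accounting of costs}

The next lemma contains the whole cost analysis.

\begin{lemma}\label{lem:cost}
Consider a fresh call $\Explore(t)$ in a $t$-cluster $X$, at a moment when $q+1$ vertices of $X$ are visited.
For every integer $j\ge0$, the call has so far cost at most
\[
\alpha\,\MST(X)+\beta q,\qquad\text{where }\alpha=2(b-2+j)\text{ and }\beta=2t/b^j.
\]
\end{lemma}

\begin{proof}
We use induction on $t$, for all $j$ at once.
Note that $\alpha\ge0$.
If $X$ is a single vertex, the cost is zero, which again covers all small thresholds.

Otherwise, let $K_0,\dots,K_p$ be the parts entered so far, and let $q_i+1$ vertices of $K_i$ be visited.
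Then $q=p+\sum_iq_i$.
By Lemma~\ref{lem:call}, the cost is at most $2tp+\sum_ic_i$, where $c_i$ is the amount spent so far on the call $\Explore(t/b)$ in $K_i$ and on the tour of $K_i$.
We claim that
\begin{equation}\label{eq:claims}
c_i\le\alpha\,\MST(K_i)+\beta q_i
\qquad\text{and}\qquad
2t\le\alpha\,\frac tb+\beta.
\end{equation}

For $j\ge1$, the induction hypothesis with $j-1$ bounds the call in $K_i$ by $(\alpha-2)\MST(K_i)+\beta q_i$, and the tour adds at most $2\MST(K_i)$.
For $j=0$, the hypothesis with $j=0$ bounds the call by $\alpha\,\MST(K_i)+2q_it/b$.
If the tour has begun, then $K_i$ is spanned by $q_i$ edges of weight at most $t/b$, so the tour adds at most $2q_it/b$.
As $4t/b\le2t=\beta$, the first claim holds in both cases.
The second claim rearranges to $2-j\le b^{1-j}$, which is clear for $j=0$, for $j=1$, and for $j\ge2$.

By~\eqref{eq:claims} and Lemma~\ref{lem:kruskal}, the cost is at most
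\[
\alpha\Bigl(p\,\frac tb+\sum_i\MST(K_i)\Bigr)+\beta\Bigl(p+\sum_iq_i\Bigr)\le\alpha\,\MST(X)+\beta q.\qedhere
\]
\end{proof}

It remains to choose $j$.

\begin{theorem}\label{thm:main}
Let $b\ge2$, and consider a moment of the run of $\hDFSB$ at which $n'$ vertices are visited.
The cost so far is zero if $n'=1$, and otherwise it is at most
\[
2\bigl(b+\lceil\log_b(n'-1)\rceil\bigr)\MST.
\]
In particular, it is always at most $\phi\,\MST\le\frac{n-1}{n}\phi\,\OPT$ for $\phi=2b+2+2\log_b\min\{n',n-1\}$.
If $n$ is known, the base $b=\max\{2,\ln n/(\ln\ln n)^2\}$ makes the algorithm $(2+o(1))\ln n/\ln\ln n$-competitive.
\end{theorem}

\begin{proof}
If $n'=1$, the agent has not moved.
Otherwise apply Lemma~\ref{lem:cost} with $t=t^*$, $X=V$, $q=n'-1$, and $j=1+\lceil\log_bq\rceil$.
By the choice of $t^*$, the cluster $V$ has at least two parts, so Lemma~\ref{lem:kruskal} gives $t^*/b\le\MST$.
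Hence $\beta q\le2t^*/b\le2\MST$, and the cost is at most $(\alpha+2)\MST=2(b+\lceil\log_bq\rceil)\MST$.
The bounds with $\phi$ follow from $q\le\min\{n',n-1\}$ and Lemma~\ref{lem:opt}.

For the stated base, $b=o(\ln n/\ln\ln n)$ and $\ln b=(1-o(1))\ln\ln n$.
Therefore
\[
\frac{\ALG}{\OPT}\le2b+2+\frac{2\ln n}{\ln b}=(2+o(1))\frac{\ln n}{\ln\ln n}.\qedhere
\]
\end{proof}

\subsection{Known range of weights}

The same lemma gives \cite[Theorem~8]{Kli26}, with $2b-2$ in place of $2b$.

\begin{theorem}\label{thm:range}
If all weights lie in $[1,2^k]$, then $\hDFSB$ satisfies
$\ALG\le\frac{n-1}{n}\bigl(2b-2+2\lceil k/\log_2b\rceil\bigr)\OPT$
for every $b\ge2$.
For $k\ge4$ and $b=k/\log_2k$, the competitive ratio is $O(k/\log k)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cost} to the complete run with $j=\lceil k/\log_2b\rceil$.
No weight exceeds $b^j$, so $t^*\le b^j$ and $\beta\le2$.
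No weight is below $1$, so $q=n-1\le\MST$.
Thus $\ALG\le(\alpha+2)\MST$, and Lemma~\ref{lem:opt} gives the bound.
For $b=k/\log_2k$ we have $\log_2b=\Theta(\log k)$, so both $b$ and $j$ are $O(k/\log k)$.
\end{proof}

\section{Open problems}\label{sec:open}

Does the constant competitive ratio of~\cite{BCZ26} have a proof of comparable length?
The loss in Lemma~\ref{lem:cost} comes from touring whole parts at every level, and the lower bound of~\cite{Kli26} shows that no choice of base repairs this.
A different algorithm is therefore needed.
The optimal competitive ratio, which is at least $4$~\cite{Bal26b}, is also unknown.

\begin{thebibliography}{9}

\bibitem{Bal26b}
J.~Balig\'acs.
A lower bound of 4 for online graph exploration.
arXiv:2607.15113, 2026.

\bibitem{Bal26a}
J.~Balig\'acs.
Sublogarithmic online graph exploration.
arXiv:2611.14827, 2026.

\bibitem{BCZ26}
J.~Balig\'acs, C.~Coester, and M.~Zbysi\'nski.
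Constant-competitive online graph exploration.
arXiv:2612.00170, 2026.

\bibitem{KP94}
B.~Kalyanasundaram and K.~R. Pruhs.
Constructing competitive tours from local information.
\emph{Theoretical Computer Science} 130, 125--138, 1994.

\bibitem{Kli26}
M.~Klimm.
A sublogarithmic competitive algorithm for online graph exploration.
arXiv:2611.14755, 2026.

\bibitem{Kru56}
J.~B. Kruskal.
On the shortest spanning subtree of a graph and the traveling salesman problem.
\emph{Proceedings of the American Mathematical Society} 7, 48--50, 1956.

\bibitem{MMS12}
N.~Megow, K.~Mehlhorn, and P.~Schweitzer.
Online graph exploration: New results on old and new algorithms.
\emph{Theoretical Computer Science} 463, 62--72, 2012.

\bibitem{RSL77}
D.~J. Rosenkrantz, R.~E. Stearns, and P.~M. Lewis.
An analysis of several heuristics for the traveling salesman problem.
\emph{SIAM Journal on Computing} 6, 563--581, 1977.

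\end{thebibliography}

\appendix
\section{Proofs of the structural lemmas}\label{app:structure}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Mark one occurrence of each vertex on an optimal closed walk.
The marks cut the walk into $n$ pieces.
Deleting a longest piece leaves a walk of length at most $\frac{n-1}{n}\OPT$ that still meets every mark.
Its edges contain a spanning tree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kruskal}]
Run Kruskal's algorithm on $G[X]$.
Once the edges of weight at most $t/b$ have been scanned, the accepted edges form one spanning tree of each part $K$, and this tree weighs at least $\MST(K)$.
Joining the $N$ trees takes $N-1$ further edges, each heavier than $t/b$.
\end{proof}

\end{document}
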